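# The Finite Subalgebras of Free Ortholattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite lattice embeds in a free lattice exactly when it is semidistributive and satisfies Whitman's condition. Harding and Wang ask which finite ortholattices embed in free ortholattices. The lattice-theoretic answer cannot simply be carried over, since two elements of a free ortholattice can have meet $0$ without either lying below the negation of the other. We study this phenomenon using Holliday and Mandelkern's distinction between *compatibility* and *compossibility*. We first show that free ortholattices are not semidistributive, by an example that answers a second question of Harding and Wang, about complements, in the negative. We then show that no such failure can occur inside a finite subalgebra. Finally, we construct embeddings by narrowing pairs of inner and outer approximations. The result is that a finite ortholattice embeds in a free ortholattice if and only if it is semidistributive and satisfies Whitman's condition. We also prove that every finitely generated subalgebra of a free ortholattice is projective.

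**Keywords:** free ortholattices, orthologic, compatibility, Whitman's condition, semidistributivity, projective algebras

## 1 Introduction

Free ortholattices, the Lindenbaum-Tarski algebras of minimal orthologic, resemble free lattices closely enough that Bruns (1976) could solve their word problem by adapting Whitman's algorithm. Yet far less is known about their structure. Harding and Wang (2021, Problem 4) single out two questions:

1. What are the finite subalgebras of free ortholattices?
2. If $b$ is a complement of $a$ in a free ortholattice, are $\neg a\vee b$ and $\neg a\wedge b$ also complements of $a$?

For lattices, the first question was the subject of a conjecture of Jónsson, proved by Nation (1982): the finite sublattices of free lattices are the finite semidistributive lattices satisfying Whitman's condition. One might hope for the same answer here. But there is a difficulty in each direction. An ortholattice has a least element, at which semidistributivity may break down. And a lattice embedding need not respect negation.

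The first difficulty arises because $a\wedge b=0$ does not imply $a\le\neg b$. Holliday and Mandelkern (2022) make this gap the basis of their account of epistemic modals: *it is raining* and *it might not be raining* are compatible, since neither entails the negation of the other, but they are not compossible. In their basic model, one possibility is compatible with both a proposition and its negation while being compossible with neither. This configuration also bears on free ortholattices. A small variation on it settles the second question. Showing that it cannot occur at an atom of a finite subalgebra is the main step toward the first.

In § 2, we describe the obstacles and answer the second question (Theorem 2.5). In § 3, we relate free ortholattices to free lattices. In § 4, we prove that finite subalgebras of free ortholattices are semidistributive. In § 5, we construct embeddings, prove the projectivity theorem (Theorem 5.5), and answer the first question (Theorem 5.6). We discuss earlier work in § 6 and conclude in § 7.

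## 2 Obstacles

An *ortholattice* is a bounded lattice with an order-reversing involution $\neg$ such that $a\wedge\neg a=0$. We assume $0\neq 1$ throughout. An ortholattice $L$ is *projective* if for every surjective homomorphism $h:M\to L$ of ortholattices, there is a homomorphism $\sigma:L\to M$ with $h\sigma=\mathrm{id}$. Taking $M$ to be free shows that every projective ortholattice embeds in a free one.

### 2.1 Two laws

**Definition 2.1.** A lattice satisfies *Whitman's condition* (W) if
$$a\wedge b\le c\vee d\quad\text{implies}\quad a\le c\vee d,\ \ b\le c\vee d,\ \ a\wedge b\le c,\ \text{ or }\ a\wedge b\le d.$$
It is *semidistributive* if it satisfies both of the following:

- (SD$_\wedge$) if $a\wedge b=a\wedge c$, then $a\wedge(b\vee c)=a\wedge b$;
- (SD$_\vee$) if $a\vee b=a\vee c$, then $a\vee(b\wedge c)=a\vee b$.

In an ortholattice, De Morgan's laws make (SD$_\wedge$) and (SD$_\vee$) equivalent.

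### 2.2 Compatibility and compossibility

We use the following notions from Holliday and Mandelkern (2022, § 4.1), stated for elements of an ortholattice.

**Definition 2.2.** Elements $a,b$ are *compatible*, written $a\between b$, if $a\not\le\neg b$. They are *compossible* if $a\wedge b\ne0$. An atom $z$ is a *world* if $z\le a$ whenever $z\between a$.

Thus, a world is an atom for which compatibility implies compossibility.

Examples come from *compatibility frames*, that is, sets $S$ with a reflexive and symmetric relation $\between$. For $A\subseteq S$, let $\neg A$ be the set of points related to no member of $A$. The sets $A$ with $A=\neg\neg A$ form an ortholattice in which meet is intersection (see Goldblatt 1974).

**Example 2.3.** Holliday and Mandelkern's *Epistemic Scale* is based on the path
$$s_1\between s_2\between s_3\between s_4\between s_5,$$
with no other distinct points related. Let $P=\{s_1,s_2\}$, so that $\neg P=\{s_4,s_5\}$. The atom $Z=\{s_3\}$, which represents *might $P$ and might not $P$*, is compatible with both $P$ and $\neg P$. But $Z\wedge P=Z\wedge\neg P=0$, while $Z\wedge(P\vee\neg P)=Z$. So $Z$ is not a world, and (SD$_\wedge$) fails.

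In a finite ortholattice, a failure at $0$ always involves such an atom.

**Lemma 2.4.** If every atom of a finite ortholattice is a world, then $a\wedge b=a\wedge c=0$ implies $a\wedge(b\vee c)=0$.

*Proof.* An atom $z\le a$ lies below neither $b$ nor $c$. Since $z$ is a world, $b\le\neg z$ and $c\le\neg z$. Hence $z\not\le b\vee c$. ∎

### 2.3 Complements

If free ortholattices were semidistributive, the second question would have a positive answer, since $a\wedge\neg a=a\wedge b=0$ would give $a\wedge(\neg a\vee b)=0$, and dually. Adding one edge to the Epistemic Scale shows that they are not.

**Theorem 2.5.** In the free ortholattice on $x,y$, let
$$u=x\wedge\neg y,\qquad v=u\vee(\neg u\wedge\neg y),\qquad c=x\vee v,\qquad a=c\wedge\neg(c\wedge y).$$
Then $y$ is a complement of $a$, but neither $\neg a\vee y$ nor $\neg a\wedge y$ is a complement of $a$.

*Proof.* We have $a\wedge y=(c\wedge y)\wedge\neg(c\wedge y)=0$. Since $v\le c$ and $v\le\neg y\le\neg(c\wedge y)$, we have $v\le a$. Hence
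$$a\vee y\ \ge\ v\vee y\ =\ (u\vee y)\vee\neg(u\vee y)\ =\ 1.$$

Now add $s_2\between s_5$ to the frame of Example 2.3. Let $A=\{s_1,s_3\}$ and $B=\{s_4\}$. Then $\neg A=\{s_5\}$ and $\neg B=\{s_1,s_2\}$, from which $\neg\neg A=A$ and $\neg\neg B=B$.

Consider the homomorphism with $x\mapsto A$ and $y\mapsto B$. It sends $u$ to $\{s_1\}$ and $\neg u$ to $\{s_3,s_4,s_5\}$, which is disjoint from $\neg B$. So $v\mapsto\{s_1\}$ and $c\mapsto A$. Since $A\cap B=\varnothing$, also $a\mapsto A$.

It follows that $\neg a\vee y=\neg(a\wedge\neg y)$ is sent to $\{s_3,s_4,s_5\}$, which meets $A$. So $a\wedge(\neg a\vee y)\ne0$. Moreover, $\neg a\wedge y$ is sent to $\varnothing$, so $a\vee(\neg a\wedge y)$ is sent to $A$, which is not the top element. So $a\vee(\neg a\wedge y)\ne1$. ∎

If finite subalgebras of free ortholattices are semidistributive, then, the reason must involve their finiteness.

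## 3 Free ortholattices

### 3.1 Review of free lattices

We write $\sqcap$ and $\sqcup$ for the operations of a free lattice. Terms are built from the generators using these binary operations, and we use a term to stand for its value. We rely on the following published results.

**Theorem 3.1.**

1. (Whitman 1941) Free lattices satisfy (W). If $x$ is a free generator and $x\le a\sqcup b$, then $x\le a$ or $x\le b$.
2. (Jónsson 1961) Free lattices are semidistributive.
3. (Nation 1982) Every finite semidistributive lattice satisfying (W) embeds in a free lattice.

The next two lemmas are versions of standard facts (McKenzie 1972, Kostinsky 1972, Freese et al. 1995). We prove them in the form we need.

**Lemma 3.2.** Let $w$ be a term with $w\le a\sqcup b$, $w\not\le a$, and $w\not\le b$. Then there is a nonempty set $T$ of proper subterms of $w$ such that $w\le\bigsqcup T$ and each member of $T$ is below $a$ or below $b$.

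*Proof.* We use induction on $w$. By Theorem 3.1.1, $w$ is not a generator, so it has immediate subterms $w_1,w_2$. If $w_i\le a\sqcup b$, let $T_i=\{w_i\}$ in case $w_i$ is below $a$ or $b$, and otherwise obtain $T_i$ from the inductive hypothesis. If $w=w_1\sqcup w_2$, take $T=T_1\cup T_2$. If $w=w_1\sqcap w_2$, then (W) gives an $i$ with $w_i\le a\sqcup b$, and we take $T=T_i$. ∎

**Definition 3.3.** A *layered list* for a lattice $K$ is a list $p_1,\dots,p_n$ generating $K$ with the following property. Whenever $p_i\le a\vee b$, $p_i\not\le a$, and $p_i\not\le b$, there is a nonempty $T\subseteq\{p_1,\dots,p_{i-1}\}$ such that $p_i\le\bigvee T\le a\vee b$.

**Lemma 3.4.** Let $K$ be the sublattice of a free lattice generated by a finite nonempty set $G$ of terms. If a subterm $w$ of a member of $G$ lies below some element of $K$, then there is a least such element $\overline w$. These elements $\overline w$, listed in order of the length of $w$, form a layered list for $K$ that includes $G$.

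*Proof.* We use induction on the length of $w$. Let $C$ be the finite subset of $K$ consisting of:

- the members of $G$ above $w$;
- the joins $\bigsqcup_{t\in T}\overline t$, where $T$ is a nonempty set of proper subterms of $w$ such that $w\le\bigsqcup T$ and each $\overline t$ is defined.

Every member of $C$ is above $w$. We claim that each $a\in K$ above $w$ is above the meet of a nonempty subset of $C$. This follows by induction on the generation of $a$ from $G$. The cases $a\in G$ and $a=a_1\sqcap a_2$ are immediate, as is the case $a=a_1\sqcup a_2$ with $w$ below some $a_i$. In the remaining case, Lemma 3.2 gives a set $T$ for which each $\overline t$ is defined and below $a_1$ or $a_2$. Then $\bigsqcup_{t\in T}\overline t$ belongs to $C$ and is below $a$. This proves the claim, so the meet of $C$ is the required $\overline w$.

Since $\overline g=g$ for $g\in G$, the list includes $G$. Suppose $a,b\in K$ and $\overline w\le a\sqcup b$, with $\overline w$ below neither $a$ nor $b$. Then $w$ is below neither, and Lemma 3.2 gives $\overline w\le\bigsqcup_{t\in T}\overline t\le a\sqcup b$, where each $\overline t$ occurs earlier in the list. ∎

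### 3.2 Adding orthocomplementation

Fix a nonempty set $X$. Let $Q$ be the free lattice on $X$ together with a disjoint copy $\{x'\mid x\in X\}$. Let $\neg$ be the order-reversing involution of $Q$ that exchanges $x$ and $x'$. Any map from $X$ into an ortholattice extends to a map on $Q$ preserving meets, joins, and $\neg$.

**Definition 3.5.** An element $t\in Q$ is *null* if $t\le\neg t$, *full* if $\neg t\le t$, and *contingent* otherwise. A term is *reduced* if all its subterms are contingent. For a sublattice $K$ of $Q$ closed under $\neg$, let $K^\circ$ consist of the contingent elements of $K$, ordered as in $Q$, together with new bounds $0$ and $1=\neg0$.

Null elements form a down-set, and full elements form an up-set. Maps into the two-element Boolean algebra show that the generators are contingent and that no element is both null and full.

The following description of free ortholattices is essentially due to Bruns (1976).

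**Proposition 3.6.**

1. $Q^\circ$ is an ortholattice. For contingent $s,t$, the meet $s\wedge t$ is $0$ if $s\sqcap t$ is null and is $s\sqcap t$ otherwise. Joins are dual. Each $K^\circ$ is a subalgebra.
2. A map $\sigma$ from $K$ into an ortholattice that preserves meets, joins, and $\neg$ induces an ortholattice homomorphism on $K^\circ$, agreeing with $\sigma$ on contingent elements.
3. The subalgebra $F$ of $Q^\circ$ generated by $X$ is the free ortholattice on $X$. The set $F^*=F\setminus\{0,1\}$ is the set of values of reduced terms.

*Proof.* For part 1, if $s,t$ are contingent, then $s\sqcap t$ is not full. If it is null, then $s,t$ have no contingent lower bound. This gives the description of meets. Since $t\sqcap\neg t$ is null, $t\wedge\neg t=0$.

For part 2, if $t$ is null, then $\sigma(t)\le\neg\sigma(t)$, so $\sigma(t)=0$. Hence the meets described in part 1 are preserved, and so are joins by duality.

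For part 3, freeness follows from part 2 with $K=Q$. The values of reduced terms lie in $F$, and together with $0$ and $1$ they form a subalgebra containing $X$. ∎

Contingent elements are therefore compatible when $s\not\le\neg t$ and compossible when $s\sqcap t$ is not null. The next lemma records what $F$ inherits from $Q$.

**Lemma 3.7.**

1. $F$ satisfies (W).
2. $F$ satisfies (SD$_\vee$) when $a\vee b\ne1$, and (SD$_\wedge$) when $a\wedge b\ne0$.
3. If $b,c\in F^*$ and $b\vee c=1$, then $\neg b\le b\sqcup c$ or $\neg c\le b\sqcup c$ in $Q$.

*Proof.* For part 1, (W) is trivial if $a\wedge b=0$, if $c\vee d=1$, or if one of the four elements is $0$ or $1$. Otherwise it is an instance of (W) in $Q$.

For part 2, suppose $j=a\vee b=a\vee c\ne1$. We may assume $a,b,c\in F^*$, the other cases being trivial. By Theorem 3.1.2, $j=a\sqcup(b\sqcap c)$. If $b\sqcap c$ is contingent, we are done. If it is null, then no subterm of a reduced term for $j$ lies below it. Lemma 3.2 then yields $j\le a$, so again $j=a\vee(b\wedge c)$. The other assertion is dual.

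For part 3, $b\sqcup c$ is full, so $\neg b\sqcap\neg c\le b\sqcup c$. Now apply (W) in $Q$. The alternative $\neg b\sqcap\neg c\le b$ is equivalent to $\neg b\le b\sqcup c$, and likewise for $c$. ∎

## 4 Possibilities in finite subalgebras

By Lemmas 2.4 and 3.7, a finite subalgebra of $F$ is semidistributive provided that all its atoms are worlds. To prove that they are, we treat the elements of $F^*$ as possibilities and compare their complexity. For $t\in F^*$, let the *rank* $|t|$ be the least length of a reduced term with value $t$.

**Lemma 4.1.** Let $t,b,c\in F^*$, with $t\le b\sqcup c$, $t\not\le b$, and $t\not\le c$. Then there is a $u\in F^*$ with $|u|<|t|$, $u\le c$, and $u\not\le b$.

*Proof.* Apply Lemma 3.2 to a shortest reduced term for $t$. Since $t\not\le b$, some member $u$ of $T$ is not below $b$. It is then below $c$, and it is a shorter reduced term. ∎

The idea of the next proof is that a suitably chosen atom that is not a world must sit at the center of a copy of the Epistemic Scale. Each end of that scale then forces a possibility of smaller rank at the other end.

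**Theorem 4.2.** In a finite subalgebra $L$ of a free ortholattice, every atom is a world.

*Proof.* Suppose not. Then $L$ has more than two elements, so its atoms belong to $F^*$. Among the atoms that are not worlds, choose $z$ so that the least rank of an element of $F^*$ below $z$ is as small as possible.

For $y\in L\setminus\{1\}$ compatible with $z$, define
$$r(y)=\min\{|t|\ :\ t\in F^*,\ t\le y,\ t\between z\}.$$
Call a $t$ attaining this minimum a *witness* for $y$. Note that $r(z)$ is simply the least rank of an element of $F^*$ below $z$.

Let $Y$ be the set of minimal elements of $\{y\in L\mid y\between z\}$ other than $z$. It is nonempty because $z$ is not a world. If $y\in Y$, then $z\not\le y$ by minimality. So $y\wedge z=0$ and $\neg y\between z$. Choose a minimal element $y^\dagger\le\neg y$ compatible with $z$. Since $z\not\le\neg y$, we have $y^\dagger\ne z$, so $y^\dagger\in Y$.

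*Claim 1. For all $y\in Y$, $r(y)<r(z)$.*

It suffices to consider a $y\in Y$ for which $r(y)$ is largest. Since $z$ is an atom not below $\neg y$, we have $\neg z\vee y=1$. By Lemma 3.7.3, either $z$ or $\neg y$ is below $\neg z\sqcup y$. Hence $e\le\neg z\sqcup y$ for some $e\in\{z,y^\dagger\}$.

Let $t$ be a witness for $e$. Then $t\not\le\neg z$, and $t\not\le y$ because $e\wedge y=0$. Lemma 4.1 gives a $u\le y$ with $u\between z$ and $|u|<|t|$. Thus $r(y)<r(e)$. By the choice of $y$, this forces $e=z$, proving the claim.

For $y\in Y$, let $y_*=y\wedge\neg z$. By the minimality of $y$, every element of $L$ strictly below $y$ is below $y_*$.

*Claim 2. For all $y\in Y$, $y_*\ne0$ and $y\le y_*\vee z$.*

If $y_*=0$, then $y$ is an atom. It is not a world, since it is compatible with $z$ but not below $z$. By Claim 1, it has an element of rank less than $r(z)$ below it, contradicting the choice of $z$. So $y_*\ne0$.

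If $y\not\le y_*\vee z$, then $y\wedge(y_*\vee z)=y_*=y\wedge\neg z$. Since $y_*\ne0$, Lemma 3.7.2 gives
$$y=y\wedge(y_*\vee z\vee\neg z)=y_*,$$
contradicting $y\between z$.

*Claim 3. For all $y\in Y$, $\neg z\le y_*\sqcup z$.*

First, no $e\in Y$ is below $y_*\sqcup z$. For suppose one is, and let $t$ be a witness for $e$. Then $t\not\le y_*$ because $y_*\le\neg z$, and $t\not\le z$ because $e\wedge z=0$. Lemma 4.1 gives a $u\le z$ with $|u|<r(e)$. So $r(z)<r(e)$, contrary to Claim 1.

Taking $e=y$ and using Claim 2, we see that $y_*\vee z$ differs from $y_*\sqcup z$. So $y_*\vee z=1$. Taking $e=y^\dagger$, which is below $\neg y_*$, we see that $\neg y_*\not\le y_*\sqcup z$. The claim now follows from Lemma 3.7.3.

Finally, fix $y\in Y$, and let $a=y_*$ and $b=(y^\dagger)_*$. These are nonzero by Claim 2. We have
$$a\between y\between z\between y^\dagger\between b,$$
and no other two of these five elements are compatible. This is the promised copy of the Epistemic Scale. Since $a,b\le\neg z$, Claim 3 gives
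$$a\le z\sqcup b\qquad\text{and}\qquad b\le z\sqcup a.$$
Take $t\in F^*$ of least rank among the elements below $a$ or below $b$. By symmetry, suppose $t\le a$. Then $t\le z\sqcup b$, and $t$ is below neither $z$ nor $b$. Lemma 4.1 gives an element of smaller rank below $b$, a contradiction. ∎

**Corollary 4.3.** Every finite subalgebra of a free ortholattice is semidistributive and satisfies (W).

*Proof.* Lemma 3.7 gives (W), and it gives (SD$_\wedge$) for nonzero meets. Theorem 4.2 and Lemma 2.4 give (SD$_\wedge$) for meets equal to $0$. Then (SD$_\vee$) follows by duality. ∎

## 5 Constructing homomorphisms from pairs

We now turn to the second difficulty, that of respecting negation. Holliday and Mandelkern (2022, § 5) build partial possibilities from pairs $(a,i)$ with $a\le i$. We will likewise give partial information about a homomorphism by assigning to each element such a pair, consisting of what its image must contain and what its image might contain. We then narrow the pairs until their components agree.

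Until Theorem 5.5, fix the following:

- a lattice $K$ satisfying (W), with an order-reversing involution $\neg$;
- a surjective homomorphism $h:M\to N$ of ortholattices;
- a map $g:K\to N$ preserving $\wedge$, $\vee$, and $\neg$.

**Definition 5.1.** For $\beta:K\to M$, let $\beta^+(a)=\neg\beta(\neg a)$. We call $\beta$ an *approximation* if for all $a,b\in K$,
$$\beta(a\vee b)=\beta(a)\vee\beta(b),\qquad\beta(a)\le\beta^+(a),\qquad h\beta(a)\le g(a).$$
An approximation $\gamma$ *extends* $\beta$ if $\beta\le\gamma$ pointwise. An element $a$ is *correct* for $\beta$ if $h\beta(a)=g(a)$, and *settled* if $\beta(a)=\beta^+(a)$.

The constant map $0$ is an approximation. For any approximation, $\beta^+$ preserves meets and $g(a)\le h\beta^+(a)$. Hence settled elements are correct. Also, $a$ is settled if and only if $\neg a$ is.

If $\gamma$ extends $\beta$, then
$$\beta(a)\le\gamma(a)\le\gamma^+(a)\le\beta^+(a).$$
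So correct elements remain correct, and settled elements remain settled with the same value.

All our extensions are instances of the following step.

**Lemma 5.2.** Let $\beta$ be an approximation, $m\in K$, and $y\in M$. Suppose that:

1. $y\le\beta^+(m)$ and $h(y)\le g(m)$;
2. $y\le\beta(a\vee b)$ whenever $m\le a\vee b$, $m\not\le a$, and $m\not\le b$;
3. if $m\le\neg m$, then $y=0$.

Define $\gamma(a)=\beta(a)\vee y$ if $m\le a$, and $\gamma(a)=\beta(a)$ otherwise. Then $\gamma$ is an approximation extending $\beta$.

*Proof.* The equation $\gamma(a\vee b)=\gamma(a)\vee\gamma(b)$ is clear if $m\not\le a\vee b$ or if $m$ is below $a$ or $b$. In the remaining case it follows from condition 2. The inequality $h\gamma\le g$ follows from condition 1.

It remains to prove $\gamma(a)\le\neg\gamma(\neg a)$, a condition symmetric in $a$ and $\neg a$. We may assume $y\ne0$. Then by condition 3, at most one of $a,\neg a$ is above $m$. If neither is, nothing has changed. If $m\le a$, then $\gamma(\neg a)=\beta(\neg a)$, and $y\le\beta^+(m)\le\beta^+(a)$, as required. ∎

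**Lemma 5.3.** If $c$ and $d$ are correct for $\beta$, then $c\wedge d$ and $c\vee d$ are correct for some extension of $\beta$. The same holds with "settled" in place of "correct."

*Proof.* We apply Lemma 5.2 with $m=c\wedge d$ and $y=\beta(c)\wedge\beta(d)$. Condition 1 holds because $\beta^+$ and $g$ preserve meets. In the situation of condition 2, (W) gives $c\le a\vee b$ or $d\le a\vee b$, so $y\le\beta(a\vee b)$.

For condition 3, suppose $m\le\neg m=\neg c\vee\neg d$. By (W), $c\le\neg m$ or $d\le\neg m$, since the other two alternatives are equivalent to these. Then
$$y\le\beta(\neg m)=\neg\beta^+(m)\le\neg y,$$
so $y=0$.

Let $\gamma$ be the resulting extension. If $c,d$ are correct, then $h(y)=g(m)$, so $m$ is correct for $\gamma$, while $c\vee d$ is already correct for $\beta$. If $c,d$ are settled, then $\gamma(m)\ge y=\beta^+(m)\ge\gamma^+(m)$, so $m$ is settled for $\gamma$. A further application to $\neg c,\neg d$ settles $c\vee d$. ∎

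**Proposition 5.4.** Suppose $K$ has a layered list $p_1,\dots,p_n$ with $p_i\not\le\neg p_i$ for all $i$. Then there is a map $\sigma:K\to M$ preserving $\wedge$, $\vee$, and $\neg$ such that $h\sigma=g$.

*Proof.* Let $U_i$ be the finite set of joins of nonempty subsets of $\{p_1,\dots,p_{i-1}\}$ that lie above $p_i$. When we apply Lemma 5.2 with $m=p_i$, condition 3 is vacuous. Since the list is layered, condition 2 holds provided that $y\le\beta(u)$ for all $u\in U_i$.

Starting from the constant approximation $0$, we pass through the list twice. We always write $\beta$ for the current approximation.

On the first pass, we make each $p_i$ correct. Suppose its predecessors are correct, so that each $u\in U_i$ is correct. Choose $x\in M$ with $h(x)=g(p_i)$, and let
$$y=x\wedge\beta^+(p_i)\wedge\bigwedge_{u\in U_i}\beta(u).$$
Both $h\beta^+(p_i)$ and each $h\beta(u)=g(u)$ are above $g(p_i)$, so $h(y)=g(p_i)$. Thus Lemma 5.2 applies and makes $p_i$ correct.

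After this pass, since the list generates $K$, finitely many applications of Lemma 5.3 make $\neg p_1,\dots,\neg p_n$ correct as well.

On the second pass, we settle each $p_i$. Suppose its predecessors are settled. Use Lemma 5.3 to settle every $u\in U_i$, and then let $y=\beta^+(p_i)$. For $u\in U_i$, we have
$$y\le\beta^+(u)=\beta(u).$$
Since $\neg p_i$ is correct, $h(y)=\neg g(\neg p_i)=g(p_i)$. So Lemma 5.2 applies. The resulting $\gamma$ satisfies $\gamma(p_i)\ge\beta^+(p_i)\ge\gamma^+(p_i)$, so it settles $p_i$.

All the generators are now settled. As $K$ is countable, Lemma 5.3 gives an increasing sequence of approximations in which every element is eventually settled. Let $\sigma(a)$ be the eventual value at $a$. Any finitely many elements are settled at a common stage, so $\sigma$ preserves $\vee$ and $\neg$, and hence $\wedge$. Since settled elements are correct, $h\sigma=g$. ∎

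We can now prove our two main results.

**Theorem 5.5.** A finitely generated ortholattice is projective if and only if it embeds in a free ortholattice.

*Proof.* We noted the forward direction in § 2. The two-element ortholattice is clearly projective. So suppose $L\subseteq F$ is generated by a finite nonempty set $G\subseteq F^*$, which we may take to be closed under $\neg$.

Let $K$ be the sublattice of $Q$ generated by $G$. It is closed under $\neg$ and satisfies (W), and $L\subseteq K^\circ$. Apply Lemma 3.4 to reduced terms for the members of $G$. Each entry $\overline w$ of the resulting layered list is above a contingent element $w$, so it is not null.

Let $f:Q\to F$ extend the identity on $X$ and preserve meets, joins, and $\neg$. The homomorphism it induces on $Q^\circ$ fixes $X$, so $f$ fixes $F^*$ pointwise. In particular, $f$ restricts to a map $g:K\to L$.

Given a surjective homomorphism $h:M\to L$, Proposition 5.4 provides $\sigma:K\to M$ with $h\sigma=g$. By Proposition 3.6.2, $\sigma$ induces an ortholattice homomorphism on $K^\circ$. Its restriction to $L$ is a right inverse of $h$. ∎

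**Theorem 5.6.** For a finite ortholattice $L$, the following are equivalent:

1. $L$ embeds in a free ortholattice;
2. $L$ is semidistributive and satisfies (W);
3. the lattice reduct of $L$ embeds in a free lattice;
4. $L$ is projective.

*Proof.* From 1 to 2 is Corollary 4.3, and from 2 to 3 is Theorem 3.1.3. From 4 to 1 was noted in § 2.

From 3 to 4, we may assume that $L$ has more than two elements, so that $L\setminus\{0\}$ generates it as a lattice. By Theorem 3.1.1, $L$ satisfies (W). By Lemma 3.4, it has a layered list that includes $L\setminus\{0\}$. Deleting any entries equal to $0$ leaves a layered list, all of whose entries satisfy $p\not\le\neg p$.

Given a surjective homomorphism $h:M\to L$, apply Proposition 5.4 with $K=N=L$ and $g=\mathrm{id}$. The resulting $\sigma$ also preserves the bounds, since $\sigma(0)=\sigma(0)\wedge\neg\sigma(0)=0$. So it is an ortholattice homomorphism with $h\sigma=\mathrm{id}$. ∎

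Bruns (1976) showed that the free ortholattice on two generators contains the free ortholattice on countably many. So every ortholattice described in Theorem 5.6 already occurs in the former.

**Example 5.7.** A finite Boolean algebra embeds in a free ortholattice just in case it has at most three atoms, since these are the ones satisfying (W). The ortholattice of Example 2.3 does not embed.

For an infinite family that does embed, let $K$ be any finite sublattice of a free lattice. Place $K$ beside its order dual, add new bounds, and let $\neg$ exchange the two copies. Elements from different copies have meet $0$ and join $1$, so each nontrivial instance of (W) or semidistributivity reduces to an instance in one copy. When $K$ is a two-element chain, this is the hexagon $\mathbf O_6$.

Finally, the failure in Theorem 2.5 can occur only in infinite subalgebras.

**Corollary 5.8.** If $a,b$ are complements in a free ortholattice and generate a finite subalgebra, then $\neg a\vee b$ and $\neg a\wedge b$ are complements of $a$.

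*Proof.* By Corollary 4.3, we may apply (SD$_\wedge$) to $a\wedge\neg a=a\wedge b=0$ and (SD$_\vee$) to $a\vee\neg a=a\vee b=1$. The other two required equations hold in every ortholattice. ∎

## 6 Comparisons

The closest earlier work on free ortholattices is that of Bruns (1976), which underlies § 3.2. The two questions of § 1 are listed as open by Harding and Wang (2021), and we know of no subsequent answer to either. Their Problem 4 also asks about free orthomodular lattices, which we have not treated.

For lattices, the equivalence of embeddability in a free lattice with projectivity, in the finite and finitely generated cases, is due to McKenzie (1972) and Kostinsky (1972). Theorem 5.5 is its counterpart for ortholattices. The use of (W) to enlarge a join-preserving map, as in Lemma 5.3, also comes from that literature (cf. Davey and Sands 1977). What we add is the maintenance of the inequality $\beta\le\beta^+$ and the second pass of Proposition 5.4, which closes the gap between the two maps.

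We use Nation's (1982) theorem for one implication of Theorem 5.6, but it does not supply the others. In particular, a finite subalgebra of $F$ is not presented as a sublattice of $Q$. Meets that all equal $0$ in $F$ can be distinct null elements of $Q$, and then semidistributivity in $Q$ says nothing about them. Theorem 2.5 shows that the law really can fail there. Theorem 4.2 is what excludes this in the finite case.

Compatibility frames for orthologic go back to Goldblatt (1974), building on Birkhoff's polarities. From Holliday and Mandelkern (2022) we take the contrast between compatibility and compossibility, the associated notion of a world, and the Epistemic Scale, which appears in the proof of Theorem 4.2 and, with one edge added, in that of Theorem 2.5. Their pairs resemble the approximations of § 5, although we do not use their compatibility relation on pairs. They do not consider subalgebras of free ortholattices or projectivity.

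## 7 Conclusion

Free ortholattices fail to be semidistributive, but their finite subalgebras are governed by the same two laws as the finite sublattices of free lattices. The explanation is that an atom for which compatibility and compossibility come apart would, in a finite subalgebra, require an infinite descent through ever simpler terms.

Two questions remain. Theorem 5.5 identifies the finitely generated subalgebras of free ortholattices with the projective ones, but it does not describe them by an intrinsic condition. By Theorem 2.5, semidistributivity cannot be part of such a condition. It would also be interesting to know whether the presence of an orthocomplementation allows a proof of Theorem 5.6 that avoids Nation's theorem.
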